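\documentclass[preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Optimal analytical anisotropic solutions by gravitational decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which compactness factors $u=M/R$ can be reached by Minimal Geometric Deformation (MGD) of a given perfect fluid, when the deformation function is arbitrary and the star must be physically admissible. We treat every seed for which $r\nu'$ is increasing and concave in $r^2$, including those of Heintzmann, Durgapal and Kuchowicz. For these seeds we prove that the deformation whose total energy-momentum tensor has constant trace is admissible whenever any deformation with the same surface is. For Heintzmann's seed the admissible range is exactly $0<u\le u_*$, with $0.376<u_*<0.377$. The endpoint is attained by a unique solution, which is ultracompact and is given in closed form. For the same seed we locate the maximal compactness to within about three per cent when the usual stability tests are added, and to within one per cent when the trace condition is replaced by the dominant energy condition.
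\end{abstract}

\maketitle

\section{Introduction}

Anisotropic stellar interiors are easy to write down, but few are known to be physically admissible. The density and pressures must be positive and decreasing, the sound speeds must be causal, and the energy conditions must hold \cite{Harko,Lake}. Ovalle's {\it Minimal Geometric Deformation} (MGD) \cite{Ovalle1,Ovalle2} builds such interiors from a perfect fluid seed by keeping $g_{tt}$ and deforming $g_{rr}$. One function remains free, and it is usually fixed by a mimic constraint.

Estrada and Tello-Ortiz \cite{ET} applied the two mimic constraints to Heintzmann's solution \cite{Heint}. They obtained two anisotropic solutions and checked their admissibility graphically for $u=0.16$, $0.22$ and $0.27$. Other seeds have since been treated in a similar way \cite{Sotomayor,Morales}. Pradhan et al.\ \cite{Pradhan} gave one closure for all the potentials $e^\nu\propto(1+ar^2)^n$ and scanned its parameters numerically. Using the dominant energy condition in place of the trace condition of \cite{ET}, they report a ceiling $aR^2\simeq4.3$, that is $u\simeq0.415$, for Heintzmann's seed. Andrade et al.\ \cite{Andrade} found sharp bounds for successive decouplings of Tolman IV with prescribed equations of state. Ivanov \cite{Ivanov} showed that several admissibility conditions follow from two inequalities for $p_t'$, which he checked graphically in examples.

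In these works the closure is chosen first, so a limit on the compactness may belong to the closure rather than to the seed. Here we allow all deformations at once. For an infinite-dimensional class of seeds we obtain a necessary and sufficient condition for an admissible deformation to exist, together with a formula for one. The quadrature we use is known from brane-world gravity \cite{BK,VW}. What is new is the proof that it gives admissible stars, and that it does so on the largest possible range of compactness.

Section II contains the field equations, and section III the MGD method with prescribed trace. Section IV introduces the seeds and the matching conditions. In section V we prove the main theorem, give the solutions explicitly, and treat the dominant energy condition and the stability tests. Section VI collects the conclusions.

\section{Einstein's field equations for two sources}

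We take $8\pi G=1$ and the source $T_{\mu\nu}=\bar T_{\mu\nu}+\alpha\Theta_{\mu\nu}$, where $\bar T_{\mu\nu}$ is a perfect fluid with density $\bar\rho$ and pressure $\bar p$. The effective variables are $\rho=\bar\rho+\alpha\Theta^0_0$, $p_r=\bar p-\alpha\Theta^1_1$ and $p_t=\bar p-\alpha\Theta^2_2$. The line element is
\begin{equation}
ds^2=e^{\nu(r)}dt^2-Z(r)^{-1}dr^2-r^2d\Omega^2 .
\end{equation}
A prime denotes $d/dr$ and a dot denotes $r\,d/dr$. We define
\begin{equation}
h=\tfrac12 r\nu',\qquad g=\dot h,\qquad q=1+h+h^2 .
\end{equation}
Einstein's equations then read
\begin{align}
r^2\rho&=1-Z-\dot Z,\label{E0}\\
r^2p_r&=(1+2h)Z-1,\label{E1}\\
r^2p_t&=(g+h^2)Z+\tfrac12(1+h)\dot Z,\label{E2}
\end{align}
and they imply the conservation equation
\begin{equation}
\dot p_r=2(p_t-p_r)-h(\rho+p_r).\label{TOV}
\end{equation}

\section{Minimal Geometric Deformation with prescribed trace}\label{secMGD}

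Let $\{\nu,\mu\}$ be a perfect fluid solution. MGD keeps $\nu$ and sets $Z=\mu+\alpha f^*$. For fixed $\nu$, equations (\ref{E0})--(\ref{E2}) are affine in $Z$, so the extra source obeys
\begin{equation}
r^2\Theta^0_0=-f^*-\dot f^*,\quad r^2\Theta^1_1=-(1+2h)f^*,\quad r^2\Theta^2_2=-(g+h^2)f^*-\tfrac12(1+h)\dot f^* .
\end{equation}
We place no restriction on $f^*$ apart from regularity. A {\it deformation} of the seed is therefore any positive function $Z$, of class $C^2$ in $r^2$, with $Z(0)=1$.

The trace $\mathcal T=\rho-p_r-2p_t$ satisfies
\begin{equation}
(2+h)\dot Z+2(q+g)Z=2-r^2\mathcal T.\label{trace}
\end{equation}
For $h\ge0$, the only solution that is regular at the centre is
\begin{equation}
Z=\frac{1}{r(2+h)K}\int_0^rK(s)\left[2-s^2\mathcal T(s)\right]ds,\qquad
K=(2+h)\exp\int_0^r\frac{h(1+2h)}{2+h}\frac{ds}{s}.\label{quad}
\end{equation}
A constant trace $\mathcal T=\tau$, which means constant scalar curvature, gives
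\begin{equation}
Z_\tau=Z_0-\tau U,\qquad U=\frac{1}{r(2+h)K}\int_0^rs^2K(s)\,ds .\label{Ztau}
\end{equation}
Both $Z_0$ and $U$ are positive for $r>0$, and $U=r^2/6+O(r^4)$. The corresponding deformation function is $\alpha f^*=Z_\tau-\mu$.

We will use the following {\it comparison principle}. If $\delta(0)=0$ and $\dot\delta+b\,\delta\ge0$ with $b\ge0$, then $\delta\ge0$. Indeed, $\delta$ is non-decreasing wherever it is negative, so it cannot become negative starting from zero. If the differential inequality is strict for $r>0$, then $\delta>0$ there.

\section{Concave seeds}

We call a seed {\it concave} if $\nu$ is a smooth function of $r^2$ for $0\le r<r_{\max}\le\infty$, and
\begin{equation}
\frac{dh}{d(r^2)}>0,\qquad \frac{d^2h}{d(r^2)^2}\le0 .
\end{equation}
Since $h(0)=0$, this implies
\begin{equation}
0<g\le2h,\qquad \dot g\le2g,\qquad h(s)\ge h(r)\frac{s^2}{r^2}\quad(0\le s\le r).\label{conc}
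\end{equation}

Let $x=ar^2$ with $a>0$. The potentials of Durgapal type \cite{Durgapal},
\begin{equation}
e^\nu=A^2(1+x)^n,\qquad h=\frac{nx}{1+x},\qquad g=2h\left(1-\frac hn\right),\label{Dur}
\end{equation}
are concave for every real $n>0$. The values $n=1,3,4,5$ give Tolman IV, Heintzmann IIa, Durgapal IV and Durgapal V. The Kuchowicz potential $e^\nu=A^2e^x$ \cite{Kuch} has $h=x$ and $g=2h$, and is also concave. So is any product of these potentials. For Heintzmann's seed,
\begin{equation}
\mu=1-\frac{3x}{2(1+x)}\left(1+\frac{c}{\sqrt{1+4x}}\right),\label{muH}
\end{equation}
where $c$ is a constant.

\subsection{Coupling with the Schwarzschild exterior}

The Israel--Darmois conditions at $r=R$ are $p_r(R)=0$ and $e^{\nu(R)}=Z(R)=1-2u$. The condition on $e^\nu$ fixes its constant factor. By (\ref{E1}), the other two give
\begin{equation}
Z(R)=\frac1{1+2h(R)},\qquad u=\frac{h(R)}{1+2h(R)} .\label{match}
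\end{equation}
Thus $u$ is an increasing function of $R$ that does not depend on the deformation. The star is ultracompact, $u>1/3$, exactly when $h(R)>1$. For Heintzmann's seed, $u=3X/(1+7X)$ with $X=aR^2$. Since $a$ is free, only the ratio $M/R$ matters.

\section{Applying MGD to concave seeds}

\subsection{Admissibility of a deformation}

We adopt the criteria of \cite{ET,Harko}. A deformation is {\it admissible with surface $R$} if:
\begin{enumerate}
\item $\rho>0$ on $[0,R]$ and $p_r>0$ on $[0,R)$;
\item $\rho'$, $p_r'$ and $p_t'$ are negative on $(0,R]$;
\item $v_r^2=dp_r/d\rho$ and $v_t^2=dp_t/d\rho$ lie in $[0,1]$;
\item $\rho-p_r-2p_t\ge0$ and $\rho+p_r+2p_t\ge0$;
\item $p_r(R)=0$ and $p_r(0)=p_t(0)$.
\end{enumerate}
Let $P_0=(1+2h)Z_0-1$. This is $r^2p_r$ for the traceless deformation.

\begin{theorem}\label{T1}
Consider a concave seed and $0<R<r_{\max}$.
\begin{enumerate}
\item[(a)] An admissible deformation with surface $R$ exists if and only if $P_0(R)\ge0$.
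\item[(b)] In that case $Z_\tau$ is admissible, with
\begin{equation}
\tau=\left.\frac{P_0}{(1+2h)U}\right|_{r=R}.\label{tauR}
\end{equation}
\item[(c)] $P_0$ has at most one positive zero $r_*$. It has one if $r_{\max}=\infty$ and $\sup h>1$. When $r_*$ exists, the compactness factors of admissible deformations fill exactly the interval
\begin{equation}
0<u\le u_*=\frac{h(r_*)}{1+2h(r_*)},
\end{equation}
and $u_*>1/3$. The only admissible deformation with $u=u_*$ is $Z_0$. When $r_*$ does not exist, every $R$ is allowed.
\end{enumerate}
\end{theorem}

Necessity in (a) is immediate. By (\ref{quad}), $\mathcal T\ge0$ gives $Z(R)\le Z_0(R)$, with equality only if $\mathcal T\equiv0$. Hence $0=R^2p_r(R)\le P_0(R)$. The same argument gives the uniqueness in (c). The rest is proved in the next subsection.

\subsection{Solution I: constant trace constraint}

Fix $\tau\ge0$ and take $Z=Z_\tau$. Write
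\begin{equation}
\ell=\rho+p_r,\quad P=r^2p_r,\quad Q=r^2p_t,\quad L=r^2\ell,\quad \theta=\tau r^2,\quad w=1+2h-g .
\end{equation}
Then $L=2P+2Q+\theta$, and $w\ge1$ by (\ref{conc}). Eliminating $\dot Z$ between (\ref{E2}) and (\ref{trace}) gives
\begin{align}
(2+h)Q&=(1+h)(1-\theta/2)-wZ,\label{Q}\\
(2+h)L&=2h+2gZ+2(1+h)P+\theta .\label{L}
\end{align}
Wherever $P\ge0$ we have $Z=(1+P)/(1+2h)>0$, and therefore
\begin{equation}
L\ge\frac{2h}{2+h}.\label{Lpos}
\end{equation}
The conservation equation (\ref{TOV}) becomes
\begin{equation}
\dot p_r=(1-h)\ell-4p_r-\tau .\label{TOV2}
\end{equation}

Near the centre, $h=h_1r^2+h_2r^4+\dots$ with $h_1>0\ge h_2$. Equation (\ref{trace}) gives $Z=1-Wr^2+(\frac45h_1W-h_2-\frac15h_1^2)r^4+\dots$, where $W=h_1+\tau/6$. Hence
\begin{align}
p_r&=h_1-\tfrac16\tau+\left(h_2-\tfrac75h_1^2-\tfrac15h_1\tau\right)r^2+\dots,\label{c1}\\
p_t&=h_1-\tfrac16\tau+\left(2h_2-\tfrac45h_1^2-\tfrac7{30}h_1\tau\right)r^2+\dots .\label{c2}
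\end{align}
The two pressures agree at the centre, and both coefficients of $r^2$ are negative. The main step is to show that the pressures keep decreasing.

\begin{lemma}\label{L1}
If $\tau\ge0$ and $p_r\ge0$ on $[0,R]$, then $p_r'<0$ and $p_t'<0$ on $(0,R]$.
\end{lemma}

{\it Proof.} Suppose not. By (\ref{c1}) and (\ref{c2}) there is a first point $r_1\in(0,R]$ at which one of the two gradients vanishes. On $[0,r_1]$ the function $\ell=2p_r+2p_t+\tau$ is then non-increasing, and it is positive by (\ref{Lpos}).

{\it Step 1: an integral bound.} Define
\begin{equation}
J=1-Z-P-\frac\theta3=2-2(1+h)Z-\frac\theta3 .\label{J}
\end{equation}
Equations (\ref{E0}) and (\ref{TOV}) give
\[
(rJ)'=r^2(\rho-3p_r-\dot p_r-\tau)=r^2h\ell .
\]
We integrate from $0$ to $r_1$, using the monotonicity of $\ell$ and the last inequality of (\ref{conc}). At $r_1$ this yields
\begin{equation}
J\ge\frac{hL}5\ge J_*\equiv\frac{2h^2}{5(2+h)} .\label{Jb}
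\end{equation}

{\it Step 2: the tangential gradient.} We have $-r^3p_t'=2Q-\dot Q$, and differentiating (\ref{Q}) gives
\[
(2+h)(2Q-\dot Q)=(4+2h+g)Q-g(1-\theta/2)+(1+h)\theta+(2g-\dot g)Z+w\dot Z .
\]
Substituting $Q$ from (\ref{Q}) and $\dot Z$ from (\ref{trace}), we find
\begin{gather}
-(2+h)^2r^3p_t'=N+(2+h)(2g-\dot g)Z,\label{ptN}\\
N=6+10h+2h^2-3g-wVZ-\left(1+2h-\tfrac32g\right)\theta,\qquad V=6+4h+2h^2+3g.\nonumber
\end{gather}
The last term of (\ref{ptN}) is non-negative by (\ref{conc}), so it suffices to show that $N>0$ at $r_1$.

Fix the values of $h$ and $g$ at $r_1$. Then $N$ and $J$ are affine functions of $(P,\theta)$, and the actual values of $(P,\theta)$ lie in the triangle
\[
P\ge0,\qquad \theta\ge0,\qquad J\ge J_* .
\]
It is enough to check the three vertices.

(i) At $P=\theta=0$,
\[
(1+2h)N=6h+2h^2g+(12h^2-8gh+3g^2)>0,
\]
because the quadratic form in brackets is positive definite.

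(ii) The vertex $P=0$, $J=J_*$ lies on the segment joining vertex (i) to the point $P=J=0$. At that point $\theta=6h/(1+2h)$ and
\[
(1+2h)N=gh+2h^2g+3g^2>0 .
\]
So $N>0$ on the whole segment.

(iii) At $\theta=0$, $J=J_*$ we have $Z=(1-J_*/2)/(1+h)$, and
\[
(1+h)N=(g-h)(3g-2h+2h^2)+\tfrac12wVJ_* .
\]
This is positive if $g\ge h$. If $g<h$, the first term is at least $-h^2(1+2h)^2/12$, which is its minimum over all $g$. Also $w>1+h$, so the second term exceeds $h^2(1+h)(6+4h+2h^2)/[5(2+h)]$. The sum is positive because
\[
12(1+h)(6+4h+2h^2)-5(2+h)(1+2h)^2=62+75h+12h^2+4h^3 .
\]
Therefore $p_t'(r_1)<0$.

{\it Step 3: the radial gradient.} It follows that $p_r'(r_1)=0$. By (\ref{TOV2}) this requires $h(r_1)\le1$. Differentiating (\ref{TOV2}) at $r_1$ then gives
\[
\ddot p_r=(1-h)\dot\ell-g\ell<0 .
\]
This is impossible, since $\dot p_r$ reaches zero at $r_1$ from negative values. $\square$

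\medskip
{\it Proof of Theorem \ref{T1}.} We first study the sign of $P_0$. By (\ref{trace}), the function $\Xi=qZ_0-1$ satisfies
\[
(2+h)\dot\Xi+2q\,\Xi=3ghZ_0>0,\qquad \Xi(0)=0 .
\]
The comparison principle gives
\begin{equation}
qZ_0>1\qquad(r>0).\label{qZ}
\end{equation}
For $h\le1$ we have $1+2h\ge q$, so $P_0>0$ there.

For $\tau=0$, equation (\ref{TOV2}) reads $\dot P_0=(1-h)L-2P_0$. By (\ref{Lpos}), this is negative wherever $h>1$ and $P_0\ge0$. So $P_0$ has at most one positive zero $r_*$, it is negative beyond that zero, and $h(r_*)>1$. If $h\ge1+\epsilon$ for all large $r$, then $\dot P_0\le-2\epsilon/3$ at such $r$ as long as $P_0\ge0$, so the zero exists. In view of (\ref{match}), part (c) now follows from part (a).

It remains to prove (b). Let $P_0(R)\ge0$, so that $P_0>0$ on $(0,R)$. Put $\sigma=P_0/[(1+2h)U]$, which is a smooth function of $r^2$. For every $\tau$,
\[
p_r=\frac{(1+2h)U}{r^2}\,[\sigma(r)-\tau],
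\]
and the first factor is positive on $[0,R]$. Taking $\tau=\sigma(0)=6h_1$ in (\ref{c1}) shows that $\sigma'<0$ for small $r>0$.

Suppose that $\sigma'$ has a first zero $r_1\in(0,R]$, and choose $\tau=\sigma(r_1)\ge0$. Then $p_r\ge0$ on $[0,r_1]$ and $p_r'(r_1)=0$, which contradicts Lemma \ref{L1}. Hence $\sigma$ is strictly decreasing. The choice (\ref{tauR}) is $\tau=\sigma(R)$, so it gives $p_r>0$ on $[0,R)$ and $p_r(R)=0$. In particular $Z_\tau>0$.

Since $\rho=p_r+2p_t+\tau$, Lemma \ref{L1} gives condition 2, together with
\begin{equation}
v_r^2>0,\qquad v_t^2>0,\qquad v_r^2+2v_t^2=1 .
\end{equation}
This proves condition 3. The density is smallest at the surface, where $R^2\rho=L>0$, so condition 1 holds.

The first inequality of condition 4 is $\tau\ge0$. The quantity $\rho+p_r+2p_t=2\rho-\tau$ is also smallest at the surface. There (\ref{L}) gives
\[
(2+h)(2L-\theta)=4gZ+h(4-\theta),
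\]
which is positive because $\theta=3(1-Z-J)<3$. Condition 5 has already been checked. $\square$

\medskip
Conditions 1--5 allow a negative tangential pressure. For the seeds (\ref{Dur}) with $n\ge5/2$, which include Heintzmann's, Solution I has $p_t>0$ throughout. Indeed, at the surface $(2+h)Q=h+gZ-(1+h)\theta/2$ and $\theta=6hZ-3J$. If $Q\le0$ there, then (\ref{L}) gives $L\ge2(h+gZ)/(1+h)$. The bound $J\ge hL/5$ then yields
\[
(2+h)Q\ge Z\left[g-2h-h^2+\tfrac35h(g+h+2h^2)\right]
=Zh^2\left[\frac45-\frac2n+\frac{6h}5\left(1-\frac1n\right)\right]>0,
\]
a contradiction.

\subsection{Dependence on the seed and closed forms}

\begin{theorem}\label{T2}
Let $u_K$ be the value of $u_*$ for the Kuchowicz seed. Every concave seed for which $r_*$ exists satisfies
\begin{equation}
\tfrac13<u_*\le u_K<\tfrac25 .
\end{equation}
For the seeds (\ref{Dur}) with $n>1$, $u_*$ is strictly increasing in $n$. Moreover,
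\begin{equation}
0.376<u_*(3)<0.377,\qquad 0.3802<u_*(4)<0.3804 .
\end{equation}
\end{theorem}

{\it Proof.} Take $h$ as the independent variable and write $g=G(h)$. We use $Y=(2+h)^2Z_0$, which up to a factor is the quantity used in \cite{KS} to prove Andr\'easson's bound \cite{Andreasson}. Equation (\ref{trace}) becomes
\[
\frac{dY}{dh}=-\frac{2(2+h)(qZ_0-1)}{G}.
\]
For two seeds with $G\le\tilde G$, the difference $\delta=\tilde Y-Y$ vanishes at $h=0$ and obeys
\[
\frac{d\delta}{dh}+\frac{2q}{(2+h)\tilde G}\,\delta=2(2+h)(qZ_0-1)\left(\frac1G-\frac1{\tilde G}\right).
\]
The right-hand side is non-negative by (\ref{qZ}). So $\tilde P_0\ge P_0$ at equal $h$, strictly if $G<\tilde G$. The function $2h(1-h/n)$ increases with $n$, and every concave seed has $G\le2h$. This proves the monotonicity in $n$ and the bound $u_*\le u_K$.

{\it Kuchowicz's seed.} Here (\ref{quad}) gives
\begin{equation}
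Z_0=\frac2{\sqrt{2+h}}\int_0^1\frac{e^{h(t^2-1)}}{\sqrt{2+ht^2}}\,dt .
\end{equation}
At $h=2$ the prefactor is $1$. The integrand is log-convex in $t$, so the trapezoidal rule gives an upper bound. Its values at $t=0,\frac14,\frac12,\frac34,1$ are at most $0.096$, $0.106$, $0.142$, $0.236$ and $0.5$. Hence $Z_0\le0.1955<1/5$. So $P_0<0$ at $h=2$, and $u_K<2/5$.

{\it Heintzmann's seed.} Let $\mathcal L=x(2+5x)\,d/dx+1+8x$. Equation (\ref{trace}) becomes
\[
\mathcal L[(1+x)Z]=(1+x)^2\left(1-\frac{\tau x}{2a}\right).
\]
The function $F={}_2F_1(1,\frac85;\frac32;-\frac52x)$ satisfies $\mathcal LF=1$. Also $\mathcal L1=1+8x$, $\mathcal Lx=3x+13x^2$ and $\mathcal Lx^2=5x^2+18x^3$. Solution I is therefore
\begin{equation}
e^\nu=A^2(1+x)^3,\qquad
Z_\tau=\frac{23+8x+81F}{104(1+x)}-\frac\tau a\,\frac{141(1-F)+248x+104x^2}{3744(1+x)} .\label{ZH}
\end{equation}

To locate $u_*$, put $x=u/(3-7u)$. Pfaff's transformation gives $F=2S(z)/(2+5x)$, where
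\[
z=\frac{5u}{6-9u},\qquad S={}_2F_1\left(1,-\tfrac1{10};\tfrac32;z\right)=1-\sum_{j\ge1}c_jz^j .
\]
Here $c_1=1/15$ and $c_{j+1}/c_j=(10j-1)/(10j+15)$, so the $c_j$ are positive and decreasing. Substitution in (\ref{ZH}) shows that $P_0$ has the sign of $S-H$, where
\[
H=\frac{(2-3u)(81-365u+416u^2)}{18(3-7u)^2}.
\]
At $u=0.376$,
\[
S>1-c_1z-c_2z^2-\frac{c_3z^3}{1-z}>0.922,\qquad H<0.921 .
\]
At $u=0.377$,
\[
S<1-c_1z-c_2z^2-c_3z^3-c_4z^4<0.9321,\qquad H>0.9337 .
\]
Thus $0.376<u_*(3)<0.377$.

{\it Durgapal's fourth seed.} Here $K\propto(1+x)^3$, and Solution I is rational:
\begin{equation}
Z_\tau=\frac{1+x+\frac35x^2+\frac17x^3-\frac{\tau x}{2a}\left(\frac13+\frac35x+\frac37x^2+\frac19x^3\right)}{(1+x)^2(1+3x)} .
\end{equation}
The equation $P_0=0$ reduces to $15x^3+39x^2+21x=35$, whose positive root lies in $(0.658,0.659)$. The stated bounds follow from $u=4x/(1+9x)$. $\square$

\medskip
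The threshold $1/3$ agrees with Hod's lower bound on $\max(2m/r)$ for regular field configurations with $p_r+2p_t\ge\rho$ \cite{Hod}.

\subsection{Solution II: dominant energy condition}

Some authors, including those of \cite{Pradhan}, require only $|p_r|\le\rho$ and $|p_t|\le\rho$ instead of the trace condition. Heintzmann's seed then allows more compact stars, but a ceiling remains.

\begin{theorem}\label{T3}
For Heintzmann's seed, replace condition 4 by the dominant energy condition. Then every admissible deformation has $u<21/50$, and $u=5/12$ is attained, with non-negative pressures, by
\begin{equation}
Z=\frac{11+37y+38y^2+24y^3}{110},\qquad y=\frac1{1+x},\qquad aR^2=5 .\label{poly}
\end{equation}
\end{theorem}

{\it Proof.} In this variable $h=3(1-y)$, $g=6y(1-y)$ and $\dot Z=-2y(1-y)\,dZ/dy$. Equations (\ref{E0}) and (\ref{E2}) give
\[
r^2(\rho-p_t)=1-(1+g+h^2)Z-\tfrac12(3+h)\dot Z .
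\]
For $\bar Z=(1+4y+5y^2)/10$ the right-hand side equals $-y(1-y)(4-15y+15y^2)/10$, which is non-positive. By the comparison principle, $p_t\le\rho$ forces $Z\le\bar Z$.

If $u\ge21/50$, the star contains the point $x=7$. There $p_r\ge0$ requires $Z\ge4/25$. But $\bar Z=101/640<4/25$ at that point, which proves the bound.

For (\ref{poly}) the star occupies $1/6\le y\le1$, and
\begin{align*}
110\rho/a&=y(99+136y+176y^2+144y^3),\\
110p_r/a&=y(6y-1)(33+38y+24y^2),\\
110p_t/a&=y(99+152y+38y^2+42y^3+144y^4).
\end{align*}
All three are non-negative and have positive $y$-derivative. Also $p_r=0$ at $y=1/6$, and $p_r=p_t$ at $y=1$. Furthermore,
\begin{align*}
\frac{110}a\frac{d(\rho-p_r)}{dy}&=12(1-y)(11+7y)\ge0,\\
\frac{110}a\frac{d(\rho-p_t)}{dy}&=y(-32+414y+408y^2-720y^3)\ge y(-32+414y-312y^2)>0 .
\end{align*}
The last bracket is concave and is positive at both endpoints. Hence both sound speeds are causal. Both $\rho-p_r$ and $\rho-p_t$ are positive at $y=1/6$, so they are positive throughout. $\square$

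\medskip
The value $5/12\simeq0.4167$ lies above the ceiling reported in \cite{Pradhan}, and the bound $0.42$ holds for every closure. The comparison is not exact, because the criteria of \cite{Pradhan} also include the cracking test below, which (\ref{poly}) fails near the surface. On the other hand, we could not reconcile their scan with their causality criterion. Their window for $aR^2=1$ contains the undeformed fluid (\ref{muH}) with $c=0$, for which $d\bar p/d\bar\rho=9/5$ at the centre.

\subsection{Stability conditions}

Reference \cite{ET} applies two further tests. One is the bound on the adiabatic index \cite{HH}, and the other is the cracking criterion of Abreu et al.\ \cite{Abreu}:
\begin{equation}
\Gamma_r=\frac{\rho+p_r}{p_r}\,v_r^2>\frac43,\qquad 0\le v_r^2-v_t^2\le1 .\label{stab}
\end{equation}
We do not claim that Solution I passes them. We show instead that the density-mimic solution of \cite{ET}, with a suitable coupling, passes them almost up to $u_*$.

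\begin{theorem}\label{T4}
For Heintzmann's seed, the density-mimic deformation $Z=1+(1+\alpha)(\mu-1)$ with $\alpha=-4/5$ satisfies conditions 1--5 and both tests (\ref{stab}) for every $0<u\le15/41$.
\end{theorem}

{\it Proof.} The stated range is $0<X\le5/6$. Put $k=\frac c5(1+4x)^{-3/2}$. In units of $3a/[10(1+x)^2]$,
\begin{equation}
\rho=3+x+15k(1+3x),\quad p_r=19+13x-5k(1+4x)(1+7x),\quad p_t-p_r=8x .\label{m1}
\end{equation}
The condition $p_r(R)=0$ gives $c=C(X)$, where
\[
C(x)=\frac{\sqrt{1+4x}\,(19+13x)}{1+7x}.
\]
This function decreases on $[0,1]$, because $(19+13x)(1+7x)<60(1+4x)$ there. So $p_r>0$ inside the star, and $c\ge C(5/6)>9$. Conditions 1 and 5 follow.

For $x\le5/6$ we have
\[
(1+7x+14x^2)^2-(1+x)^2(1+4x)^3=4x^2(1+6x+5x^2-16x^3)\ge0 .
\]
Together with $c>9$ and $p_r\ge0$, this gives
\begin{equation}
\frac{9(1+x)}{5(1+7x+14x^2)}\le k\le\frac{19+13x}{5(1+4x)(1+7x)} .\label{kb}
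\end{equation}
In the units of (\ref{m1}), $\mathcal T=30k(1+7x+14x^2)-54(1+x)$. The lower bound in (\ref{kb}) therefore proves condition 4.

Let $B_r$, $B_t$ and $B_\rho$ be minus the $x$-derivatives of the physical $p_r$, $p_t$ and $\rho$, in units of $3a/[10(1+x)^3]$. Then
\begin{gather*}
B_t=17+21x+15k(1-x-14x^2),\qquad B_r=B_t+8(1-x),\\
B_\rho-B_r=-20-12x+60k\,\frac{1+5x+12x^2+14x^3}{1+4x}.
\end{gather*}
Clearly $B_t>0$ where $1-x-14x^2\ge0$. Elsewhere the upper bound in (\ref{kb}) gives
\[
(1+4x)(1+7x)B_t\ge74+190x-130x^2+42x^3>0 .
\]
Now set $D=(1+4x)(1+7x+14x^2)=1+11x+42x^2+56x^3$. Since $4(1+5x+12x^2+14x^3)\ge D$, the lower bound in (\ref{kb}) gives
\[
B_\rho-B_r\ge27(1+x)-20-12x>0 .
\]
Thus $0<B_t<B_r<B_\rho$. This proves conditions 2 and 3 and the cracking criterion.

For the adiabatic index, put $\omega=\rho-3p_r=\mathcal T+16x\ge0$, in the units of (\ref{m1}). The inequality $\Gamma_r>4/3$ is equivalent to
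\[
3\omega B_r+4p_r(3B_r-B_\rho)>0 .
\]
So it suffices to show that $B_r\ge4p_r$ and $3\omega+3B_r-B_\rho>0$. By (\ref{kb}),
\[
B_r-4p_r=-51-39x+5k(7+41x+70x^2)\ge\frac{12+36x+12x^2+84x^3}{1+7x+14x^2}>0 .
\]
For $x\le1$ we have $8(1+13x+42x^2+42x^3)>7D$. Hence, again by (\ref{kb}),
\begin{align*}
3\omega+3B_r-B_\rho&=-92-76x+60k\,\frac{1+13x+42x^2+42x^3}{1+4x}\\
&>\tfrac{189}2(1+x)-92-76x>0 .\qquad\square
\end{align*}

Combining this with Theorem \ref{T2}, the supremum of $u$ over all deformations of Heintzmann's seed that satisfy conditions 1--5 and (\ref{stab}) lies between $15/41>0.365$ and $0.377$.

\section{Conclusions and remarks}

For concave seeds, the existence of an admissible minimal deformation is decided by the single inequality $P_0(R)\ge0$. Whenever it holds, the constant trace constraint supplies such a deformation, so no other closure can reach a compactness that this one misses. When a maximal compactness exists, it lies between $1/3$ and $2/5$ and is attained only by the traceless solution.

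For Heintzmann's seed, the three cases $u\le0.27$ checked graphically in \cite{ET} are extended to the full interval $0<u\le u_*$, with a proof that no deformation goes beyond it. Table \ref{tab} summarizes the results.

\begin{table}[h]
\caption{Range of $u=M/R$ over all deformations of a given seed.}\label{tab}
\begin{tabular}{lll}
\hline
Seed & Requirements & Result\\
\hline
Tolman IV & 1--5 & exactly $0<u<1/3$\\
Heintzmann IIa & 1--5 & exactly $0<u\le u_*$, with $0.376<u_*<0.377$\\
Durgapal IV & 1--5 & exactly $0<u\le u_*$, with $0.3802<u_*<0.3804$\\
Kuchowicz & 1--5 & exactly $0<u\le u_K$, with $0.3802<u_K<0.4$\\
Heintzmann IIa & 1--5 and (\ref{stab}) & $15/41\le\sup u<0.377$\\
Heintzmann IIa & 1--3, 5, dominant energy & $5/12\le\sup u\le21/50$\\
\hline
\end{tabular}
\end{table}

The last two rows are enclosures, and the exact suprema there remain open. The tests (\ref{stab}) are the customary ones and do not amount to a proof of dynamical stability, which would require a constitutive law for the matter. As in \cite{ET}, the source $\Theta_{\mu\nu}$ is generic, and all conditions are imposed on the total energy-momentum tensor.

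\end{document}
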